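\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{assum}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bt}{\mathbf{t}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\Pd}{\Pi^{\partial}}
\newcommand{\Ps}{\Pi^{*}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

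\title{Raising the convergence order of the non-conforming\\
Virtual Element Method for the Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-conforming Virtual Element Method of order $k$ for the Stokes
problem couples the mesh elements through face moments of degree at most
$k-1$, and its error is $O(h^k)$. We show that these unknowns support a higher
order. Under the usual mesh regularity assumptions, in two and three
dimensions, there is a number $\gamma>1$ for which a modified method
approximates the velocity in the broken $H^1$ norm and the pressure in the
$L^2$ norm with error $O(h^{\lfloor\gamma k\rfloor})$. The method uses only the
face moments and one pressure value per element, and it is assembled element by
element. Its bilinear form is coercive but in general not symmetric. The proof
rests on the fact that a polynomial Stokes flow is exponentially close, on
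every face of a polytope, to a polynomial of proportionally lower degree. In
two dimensions we determine the exact threshold for $\gamma$ below which the
local problems are coercive uniformly in $k$. It is about $1.34$, $1.67$ and
$2.32$ for equilateral triangles, squares and regular hexagons. One full order
is gained for every $k\ge1$ on regular hexagons and for every $k\ge2$ on
squares.
\end{abstract}

\section{Introduction}

This paper deals with the order of accuracy that a non-conforming virtual
element method (VEM) can reach for the steady Stokes problem
\begin{equation}\label{eq:stokes}
  -\Delta\Bu+\nabla p=\Bf\ \text{ in }\Omega,\qquad
  \Div\Bu=0\ \text{ in }\Omega,\qquad
  \Bu=\Bg\ \text{ on }\Gamma.
\end{equation}
Here $\Omega\subset\R^d$, $d=2,3$, is a bounded connected Lipschitz polygon or
polyhedron with boundary $\Gamma$.

Since the work of Crouzeix and Raviart~\cite{CR}, non-conforming methods have
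been designed by a simple rule: to obtain order $k$ in the energy norm, one
makes the moments of degree at most $k-1$ continuous across the faces. The
virtual element technique~\cite{basic} carried this rule over to polytopal
meshes and to all degrees~\cite{ALM}. For the Stokes problem, Cangiani, Gyrya
and Manzini~\cite{CGM} proved inf-sup stability and the estimate
\begin{equation}\label{eq:old}
  |\Bu-\Bu_h|_{1,h}+\|p-p_h\|_0
  \le Ch^r\big(\|\Bu\|_{r+1}+\|p\|_r+\|\Bf\|_{r-1}\big),\qquad 1\le r\le k.
\end{equation}
Later work produced divergence-free and pressure-robust
versions~\cite{ZZMC,WHL}, weakened the mesh assumptions for the scalar
problem~\cite{BMPP}, and removed the stabilization~\cite{ZZZM,SF}. Hybrid
High-Order methods~\cite{DELS} have the same face unknowns. To our knowledge,
the order proved on general meshes for all element-wise methods of this kind
is $k$.

Our aim is to enlarge the range of $r$ in~\eqref{eq:old} without adding
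unknowns or couplings. The results are the following.
$(i)$~On the meshes of~\cite{CGM}, in two and three dimensions, the range
becomes $1\le r\le\lfloor\gamma k\rfloor$, where $\gamma>1$ depends only on the
mesh regularity (Theorem~\ref{thm:main}).
$(ii)$~The unknowns are those that remain in~\cite{CGM} after static
condensation, and the sparsity pattern is the same.
$(iii)$~For a polygon we give the supremum of the values of $\gamma$ for which
the local problems are coercive uniformly in $k$, in terms of the exterior
conformal map. Above this value, any recovery of the flow from the edge moments
of the element is exponentially ill-conditioned (Theorem~\ref{thm:sharp}).
$(iv)$~On regular hexagons the order is at least $k+1$ for every $k\ge1$, and
on squares for every $k\ge2$ (Theorem~\ref{thm:low}).
The price is a bilinear form that is in general not symmetric, and a load term
that uses a local particular solution. On general meshes the strict gain
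in~$(i)$ begins at a degree that we do not compute. Some such restriction is
necessary (Remark~\ref{rem:count}).

Several ingredients come from earlier work. Our velocity space is the
non-conforming harmonic space of Mascotto, Perugia and Pichler~\cite{MPP}, who
pair it with harmonic polynomials of degree $k$. Polynomial Stokes flows and
local particular solutions are used in the Trefftz discontinuous Galerkin
method of~\cite{LLS}. Non-symmetric local Dirichlet-to-Neumann matrices occur
in composite spectral collocation~\cite{Martinsson}. The conforming VEM
of~\cite{BV} raises the degree inside the elements, which improves the bulk
part of the error but not the part due to the edges. Higher order from few
unknowns can also be obtained by patch reconstruction~\cite{LMSY}, which widens
the stencil. Result~$(iii)$ is in the spirit of the impossibility theorem
of~\cite{PTK}. Our main new tool, the trace estimate of
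Theorem~\ref{thm:trace}, relies on two theorems of pluripotential
theory~\cite{LS,Siciak}.

Section~\ref{sec:problem} states the continuous and discrete problems, and
Section~\ref{sec:framework} defines the spaces and forms. In
Section~\ref{sec:admissible} we prove that the local problems remain coercive
for polynomial degrees above $k$. The error estimates follow in
Section~\ref{sec:error}, and Section~\ref{sec:implementation} gives the matrix
form of the method. Section~\ref{sec:planar} contains the sharp and the explicit
results in the plane, and Section~\ref{sec:conclusions} concludes.

\section{Continuous Stokes problem and discrete formulation}
\label{sec:problem}

We write $\|\cdot\|_{r,D}$ and $|\cdot|_{r,D}$ for the norm and seminorm of
$H^r(D)$, $\|\cdot\|_{\infty,D}$ for the maximum norm, and $(\cdot,\cdot)_D$ for
the $L^2$ product. The set $D$ is omitted when it is $\Omega$. Let
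$\Bf\in[L^2(\Omega)]^d$ and $\Bg\in[H^{1/2}(\Gamma)]^d$ with
$\int_\Gamma\Bg\cdot\Bn=0$, and let $L^2_0(\Omega)$ be the space of $L^2$
functions with zero mean. The weak solution of~\eqref{eq:stokes} is the pair
$(\Bu,p)\in[H^1(\Omega)]^d\times L^2_0(\Omega)$ with $\Bu=\Bg$ on $\Gamma$ and
\[
  a(\Bu,\Bv)+b(\Bv,p)=(\Bf,\Bv),\qquad b(\Bu,q)=0
  \qquad\forall(\Bv,q)\in[H^1_0(\Omega)]^d\times L^2_0(\Omega),
\]
where $a(\Bu,\Bv)=(\nabla\Bu,\nabla\Bv)$ and $b(\Bv,q)=-(q,\Div\Bv)$. The form
$b$ satisfies the inf-sup condition with a constant
$\beta(\Omega)>0$~\cite{BBF}.

The method depends on two integers $m\ge k\ge1$. The first will be its order,
and the second fixes its unknowns. With the spaces and forms defined in the
next section, it reads:

\smallskip
\emph{Find $(\Bu_h,p_h)\in\VV^k_{h,g}\times\Phi^0_h$ such that}
\begin{equation}\label{eq:vem}
  a_h(\Bu_h,\Bv_h)+b(\Bv_h,p_h)=\langle\Bf_h,\Bv_h\rangle,\qquad
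  b(\Bu_h,q_h)=0\qquad\forall(\Bv_h,q_h)\in\VV^k_{h,0}\times\Phi^0_h.
\end{equation}
The form $b$ is evaluated element by element. A local computation then turns
$(\Bu_h,p_h)$ into a piecewise polynomial pair $(\Bu_h^*,p_h^*)$, which is the
output of the method.

\section{Virtual element framework}
\label{sec:framework}

\subsection{Mesh regularity and polynomial approximation}

Let $\Th$ be a decomposition of $\Omega$ into simple polygons or polyhedra $E$
of diameter $h_E\le h$. The boundary of each element consists of flat faces $s$
(edges if $d=2$) of diameter $h_s$. Each face lies on $\Gamma$ or is shared by
two elements. We make the same assumptions as~\cite{CGM}.

\begin{assum}[Mesh regularity]\label{assum:mesh}
There are $\rho\in(0,1/2]$ and $N\in\mathbb N$ such that:
\begin{itemize}
\item each element $E$ has at most $N$ faces, and they satisfy
  $h_s\ge\rho h_E$;
\item each element $E$ is star-shaped with respect to a ball of radius
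  $\rho h_E$;
\item if $d=3$, each face $s$ is star-shaped with respect to a disc of radius
  $\rho h_s$.
\end{itemize}
\end{assum}

Let $\PP_l$ be the space of polynomials of degree at most $l$, and let
$\Pi^E_l$ be the $L^2(E)$ projection onto it. By $\Pd$ we denote the operator
that acts on each face $s$ as the $L^2(s)$ projection onto $\PP_{k-1}(s)$.

On such elements the scaled trace, Poincar\'e and Bramble--Hilbert inequalities
hold uniformly~\cite{BS}. Every point of $E$ belongs to a convex subset of
$\overline E$ that contains a ball of radius $\rho h_E$. Hence, for $h_E=1$ and
$l\ge1$, the inequalities of Markov and Nikolskii hold in the form
\begin{equation}\label{eq:markov}
  \|\nabla q\|_{\infty,E}\le Cl^2\|q\|_{\infty,E},\qquad
  \|q\|_{\infty,E}\le Cl^d\|q\|_{0,E}\qquad\forall q\in\PP_l,
\end{equation}
with $C=C(d,\rho)$. We also have $|\partial E|\le Ch_E^{d-1}$.

\subsection{Discrete pressure and velocity spaces}

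The pressure space $\Phi^0_h\subset L^2_0(\Omega)$ consists of piecewise
constants. For the velocity we keep the harmonic functions of the local space
of~\cite{CGM}:
\[
  V^k_h(E)=\big\{v\in H^1(E)\,:\,\Delta v=0,\ \
  \Bn\cdot\nabla v|_s\in\PP_{k-1}(s)\ \ \forall s\subset\partial E\big\}.
\]
The face moments of degree at most $k-1$, that is, the data $\Pd v$, are
unisolvent degrees of freedom~\cite{MPP}. Indeed, their number is the dimension
of the space, and $|v|_{1,E}^2=(\Bn\cdot\nabla v,\Pd v)_{\partial E}$.

The space $\VV^k_h$ consists of the fields that lie in $[V^k_h(E)]^d$ on each
element and whose face moments are single-valued. The subsets $\VV^k_{h,g}$ and
$\VV^k_{h,0}$ are defined by $\Pd\Bv_h=\Pd\Bg$ and $\Pd\Bv_h=0$ on $\Gamma$. The
interpolant $\Bv^I\in\VV^k_h$ of $\Bv\in[H^1(\Omega)]^d$ is defined by
$\Pd\Bv^I=\Pd\Bv$.

Let $\overline\Bv$ be the mean of $\Bv$ on $\partial E$. We use the seminorms
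\[
  \tn{\Bv}_E^2=h_E^{-1}\|\Pd\Bv-\overline\Bv\|_{0,\partial E}^2,\qquad
  \tn{\Bv}^2=\sum_E\tn{\Bv}_E^2,\qquad
  |\Bv|_{1,h}^2=\sum_E|\Bv|_{1,E}^2 .
\]
Since $\Omega$ is connected, $\tn{\cdot}$ is a norm on $\VV^k_{h,0}$. The trace
and Poincar\'e inequalities give
\begin{equation}\label{eq:tn}
  \tn{\Bv}_E\le C|\Bv|_{1,E}.
\end{equation}

\subsection{Polynomial Stokes flows}

The role that $[\PP_k]^d$ plays in~\cite{CGM} is taken here by
\[
  \HH_m=\big\{\Bw\in[\PP_m]^d\,:\,\Div\Bw=0,\ \
  \Delta\Bw=\nabla\pi\ \text{ for some }\pi\in\PP_{m-1}\big\}.
\]
The components of $\Bw\in\HH_m$ are biharmonic. On a given element $E$, let
$\pi_\Bw$ be the pressure of $\Bw$ with zero mean on $E$. We write
\[
  \Bt(\Bv,q)=(\Bn\cdot\nabla)\Bv-q\,\Bn,\qquad\Bt(\Bw)=\Bt(\Bw,\pi_\Bw)
\]
for the traction on $\partial E$, and we define
\begin{equation}\label{eq:ell}
  \ell^E(\Bw,\Bv)=(\Bt(\Bw),\Pd\Bv)_{\partial E},
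  \qquad\Bw\in\HH_m,\quad\Bv\in[H^1(E)]^d.
\end{equation}
This form depends on $\Bv$ only through its face moments. It vanishes when
either argument is constant, because $\int_{\partial E}\Bt(\Bw)=0$. For
$\Bw,\Bw'\in\HH_m$, Green's formula gives
\begin{equation}\label{eq:defect}
  \ell^E(\Bw,\Bw')=(\nabla\Bw,\nabla\Bw')_E-\delta^E(\Bw,\Bw'),\qquad
  \delta^E(\Bw,\Bw')=\big((I-\Pd)\Bt(\Bw),(I-\Pd)\Bw'\big)_{\partial E}.
\end{equation}
We set
\[
  \kappa_E(k,m)=\min\Big\{\frac{\ell^E(\Bw,\Bw)}{|\Bw|_{1,E}^2}\,:\,
  \Bw\in\HH_m\text{ not constant}\Big\},
\]
and call $m$ \emph{admissible} on $E$ if $\kappa_E(k,m)>0$. The number
$\kappa_E(k,m)$ is invariant under similarities. For $m=k$ the traction has
degree at most $k-1$ on each face, so that $\delta^E=0$ and $\kappa_E(k,k)=1$.

\subsection{Approximation of the bilinear form $a(\cdot,\cdot)$}

In the rest of this section we assume that $\kappa_E(k,m)\ge\kappa>0$, and
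constants may depend on $d,\rho,N,k,m$ and $\kappa$. Define
$\Ps:[H^1(E)]^d\to\HH_m$ by
\[
  \ell^E(\Bw,\Ps\Bv)=\ell^E(\Bw,\Bv)\quad\forall\Bw\in\HH_m,\qquad
  \int_{\partial E}(\Bv-\Ps\Bv)=0.
\]
This problem is uniquely solvable because $\ell^E$ is coercive modulo constants.
The operator $\Ps$ is a projector and is computable from $\Pd\Bv$. We put
$a_h=\sum_Ea^E_h$ with
\begin{equation}\label{eq:ah}
  a^E_h(\Bu,\Bv)=\ell^E(\Ps\Bu,\Ps\Bv)
  +h_E^{-1}\big(\Pd(\Bu-\Ps\Bu),\Pd(\Bv-\Ps\Bv)\big)_{\partial E}.
\end{equation}

\begin{lem}[Consistency and stability]\label{lem:stab}
For $\Bw\in\HH_m$ and $\Bu,\Bv\in[H^1(E)]^d$:
\begin{enumerate}
\item[$(i)$] $a^E_h(\Bw,\Bv)=\ell^E(\Bw,\Bv)$;
\item[$(ii)$] $|\Ps\Bv|_{1,E}+\|\pi_{\Ps\Bv}\|_{0,E}\le C\tn{\Bv}_E$;
\item[$(iii)$] $|a^E_h(\Bu,\Bv)|\le C\tn{\Bu}_E\tn{\Bv}_E$ and
  $\tn{\Bv}_E^2\le C\,a^E_h(\Bv,\Bv)$.
\end{enumerate}
\end{lem}

\begin{proof}
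Since $\Ps\Bw=\Bw$, we have
$a_h^E(\Bw,\Bv)=\ell^E(\Bw,\Ps\Bv)=\ell^E(\Bw,\Bv)$, which is $(i)$. The
relation $\nabla\pi_\Bw=\Delta\Bw$ and~\eqref{eq:markov} give
$\|\pi_\Bw\|_{0,E}+h_E^{1/2}\|\Bt(\Bw)\|_{0,\partial E}\le C|\Bw|_{1,E}$.
Subtracting $\overline\Bv$ from $\Bv$ in~\eqref{eq:ell}, we get
\[
  |\ell^E(\Bw,\Bv)|\le C|\Bw|_{1,E}\tn{\Bv}_E .
\]
As $\kappa|\Ps\Bv|_{1,E}^2\le\ell^E(\Ps\Bv,\Ps\Bv)=\ell^E(\Ps\Bv,\Bv)$, this
proves $(ii)$. The field $\Bv-\Ps\Bv$ has zero mean on $\partial E$, so the
second term of $a_h^E(\Bv,\Bv)$ equals $\tn{\Bv-\Ps\Bv}_E^2$. Continuity now
follows from $(ii)$ and~\eqref{eq:tn}. Coercivity follows from
$\tn{\Bv}_E\le C|\Ps\Bv|_{1,E}+\tn{\Bv-\Ps\Bv}_E$.
\end{proof}

\subsection{Approximation of the right-hand side and reconstruction}

Let $m'=\max(m,2)$. On each element we choose
$(\Bw_f,\pi_f)\in[\PP_{m'}]^d\times\PP_{m'-1}$ with
\begin{equation}\label{eq:particular}
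  -\Delta\Bw_f+\nabla\pi_f=\Pi^E_{m'-2}\Bf,\qquad\Div\Bw_f=0,\qquad
  \int_E\pi_f=0.
\end{equation}
To do so, take $\BG\in[\PP_{m'+2}]^d$ with $\Delta^2\BG=\Pi^E_{m'-2}\Bf$, and
set $\Bw_f=\nabla\Div\BG-\Delta\BG$ and
$\pi_f=(I-\Pi^E_0)\Delta\Div\BG$. We use one fixed linear right inverse of
$\Delta^2$ on polynomials, translated and scaled to $E$. Then
$(\Bw_f,\pi_f)$ is linear in $\Bf$, and
\begin{equation}\label{eq:wf}
  |\Bw_f|_{1,E}+\|\pi_f\|_{0,E}
  +h_E^{1/2}\|\Bt(\Bw_f,\pi_f)\|_{0,\partial E}\le Ch_E\|\Bf\|_{0,E}.
\end{equation}
The discrete load is
$\langle\Bf_h,\Bv\rangle=\sum_E\langle\Bf_h,\Bv\rangle_E$, where
\begin{equation}\label{eq:load}
  \langle\Bf_h,\Bv\rangle_E
  =a^E_h(\Bw_f,\Bv)-(\Bt(\Bw_f,\pi_f),\Pd\Bv)_{\partial E}.
\end{equation}
The output of the method is defined on $E$ by
\begin{equation}\label{eq:output}
  \Bw_E=\Ps(\Bu_h-\Bw_f),\qquad
  \Bu^*_h=\Bw_f+\Bw_E,\qquad
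  p^*_h=p_h+\pi_f+\pi_{\Bw_E}.
\end{equation}
In particular, $\Bu_h^*$ is divergence-free on each element.

\section{Admissible degrees}
\label{sec:admissible}

In this section $h_E=1$, and constants depend only on $d,\rho$ and $N$. They do
not depend on $k$ or $m$.

\subsection{Reduction to a trace estimate}

Define
\[
  \varepsilon_E(k,m)=\max_{s\subset\partial E}\
  \sup\Big\{\min_{q'\in\PP_{k-1}(s)}\|q-q'\|_{\infty,s}\,:\,
  q\in\PP_m,\ \Delta^2q=0,\ \|q\|_{\infty,E}\le1\Big\}.
\]

\begin{lem}\label{lem:reduction}
We have $\kappa_E(k,m)\ge1-Cm^{2d+2}\varepsilon_E(k,m)$.
\end{lem}

\begin{proof}
Let $\Bw\in\HH_m$ with $|\Bw|_{1,E}=1$. We may assume that $\overline\Bw=0$. By
\eqref{eq:markov}, $\Bw$ and $\nabla\Bw$ are bounded on $E$ by $Cm^d$, and
$\nabla\pi_\Bw=\Delta\Bw$ is bounded by $Cm^{d+2}$. Hence
\begin{equation}\label{eq:traction}
  \|\Bt(\Bw)\|_{0,\partial E}\le Cm^{d+2},\qquad
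  \|(I-\Pd)\Bw\|_{0,\partial E}\le Cm^d\varepsilon_E(k,m).
\end{equation}
Insert these bounds in~\eqref{eq:defect}.
\end{proof}

Without the condition $\Delta^2q=0$, the quantity $\varepsilon_E(k,m)$ would
not be small. On a cube, a Chebyshev polynomial of degree $k$ in one coordinate
already gives the value $1$. For biharmonic polynomials the situation is
different.

\begin{thm}[Traces of biharmonic polynomials]\label{thm:trace}
Under Assumption~\ref{assum:mesh} there are $\gamma_0>1$ and $c,C>0$, depending
only on $d,\rho,N$, such that
\[
  \varepsilon_E(k,m)\le Ce^{-ck}\qquad\text{whenever }m\le\gamma_0k.
\]
\end{thm}

A polynomial of degree $m$ that is bounded on a face grows at most like $R^m$ on
a certain level set in the complexified face. We shall show that a biharmonic
polynomial that is bounded on the whole element obeys the same bound on a
slightly larger set. This margin lets us lower the degree.

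\subsection{Two results from pluripotential theory}

For a bounded set $X\subset\C^n$, the extremal function $V_X$ is the supremum of
the plurisubharmonic functions $v$ with $v\le0$ on $X$ and
$v(z)\le\log(1+|z|)+O(1)$. It decreases when $X$ grows, and
$V_{tX}(tz)=V_X(z)$ for $t>0$. It is continuous and tends to infinity with $|z|$
if $X$ is a finite union of nondegenerate closed real
simplices~\cite[Ch.~5]{Klimek}. We write $\mathbb D$ for the unit disc and
$\mathbb T$ for its boundary.

\smallskip
\noindent\textbf{(A)} \emph{Disc formula} (L\'arusson and Sigurdsson~\cite{LS}).
Let $X\subset\C^n$ be open and connected, and let $z\in\C^n$. Then $V_X(z)$ is
the infimum of $-\log|\Theta(0)|$ over all maps $F_0$ into $\C^n$ that are
meromorphic in $\mathbb D$, continuous up to $\mathbb T$, and satisfy $F_0(0)=z$
and $F_0(\mathbb T)\subset X$. Here $\Theta$ is the finite Blaschke product
whose zeros are the poles of $F_0$, counted with their orders, so that
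$\Theta F_0$ is holomorphic.

\smallskip
\noindent\textbf{(B)} \emph{Approximation theorem} (Siciak~\cite{Siciak}). Let
$S\subset\R^n$ be compact with $V_S$ continuous, let $1<R''<R'$, and let
$D=\{V_S<\log R'\}$. Every bounded holomorphic function $F$ on $D$ satisfies
\[
  \inf_{q'\in\PP_{k-1}}\|F-q'\|_{\infty,S}
  \le C(S,R',R'')\,(R'')^{-k}\,\|F\|_{\infty,D}\qquad(k\ge1),
\]
where complex coefficients are allowed. The theorem is usually stated for each
single $F$. The constant is uniform in $F$ by the Banach--Steinhaus theorem.

\subsection{Proof of Theorem~\ref{thm:trace}}

Fix a face $s$. Choose coordinates in which $s\subset\R^{d-1}\times\{0\}$ and
$s$ is star-shaped with respect to the $(d-1)$-dimensional ball of radius
$\rho^2$ centred at the origin. We identify $\C^{d-1}$ with
$\C^{d-1}\times\{0\}$. Let $E$ be star-shaped with respect to $B(x_*,\rho)$. For
each face $s_j$ of $E$, let $\lambda_j$ be the affine function with
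$\lambda_j=0$ on $s_j$ and $\lambda_j(x_*)=1$. Then $\nabla\lambda_j$ is an
inward normal to $s_j$, and $|\nabla\lambda_j|\le1/\rho$.

\begin{lem}[Growth in the complexified face]\label{lem:growth}
There are a finite set $\mathcal R\subset[2,\infty)$ and constants
$\theta_0\in(0,1)$ and $C_0$, depending only on $d,\rho,N$, with the following
property. Let $K\subset s$ be compact and connected, and let it contain the
ball of $\R^{d-1}$ of radius $\rho^2/2$ centred at the origin. Then there is
$R\in\mathcal R$ such that
\[
  |q(z')|\le C_0R^m\,\|q\|_{\infty,E}
\]
for every biharmonic $q\in\PP_m$ and all $z,z'\in\C^{d-1}$ with
$V_K(z)=\log R$ and $|z'-z|\le\theta_0$.
\end{lem}

\begin{proof}
Let $\|q\|_{\infty,E}=1$.

\emph{Step 1: a complex set on which $q$ is bounded.}
Biharmonic functions satisfy the interior estimates
$|\partial^\alpha q(x)|\le C\alpha!\,(C/r)^{|\alpha|}\|q\|_{\infty,B(x,r)}$.
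Summing the Taylor series, we find $c_0\in(0,1)$ and $C_0$, depending only on
$d$, such that $|q|\le C_0$ on
\[
  \widehat E=\big\{y\in\C^d\,:\,|y-x|\le c_0r\text{ for some real ball }
  \overline B(x,r)\subset\overline E,\ r\ge0\big\}.
\]
If $\overline B(x,r)\subset\overline E$ and $0<\theta<1$, then by
star-shapedness the ball with centre $(1-\theta)x+\theta x_*$ and radius
$(1-\theta)r+\theta\rho$ lies in $\overline E$ as well. Consequently
\begin{equation}\label{eq:shrink}
  \dist(y,\widehat E)\le c_0\rho\theta\quad\Longrightarrow\quad
  (1-\theta)y+\theta x_*\in\widehat E.
\end{equation}

\emph{Step 2: choice of $R$ and of an inward direction.}
The set $K$ lies in the unit ball and contains a cube of fixed size. Hence
$\log|z|\le V_K(z)\le\log(C(1+|z|))$, and there is $C_1\ge2$ such that
\begin{equation}\label{eq:level}
  R/C_1\le|z|\le R\qquad\text{if }V_K(z)=\log R\text{ and }R\ge C_1.
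\end{equation}
Put $C_2=2+18C_1$ and $\eta=c_0\rho/(4C_2)$. For a set $A$ of face indices, let
\[
  L_A=\inf\big\{|e|\,:\,e\in\R^d,\ \nabla\lambda_j\cdot e\ge\tfrac12\ \
  \forall j\in A\big\}\in[0,\infty].
\]
Let $\mathcal R=\{C_1(2/\eta)^i:0\le i\le2^N\}$. The intervals $(\eta R,2R]$,
$R\in\mathcal R$, are disjoint, and there are more of them than sets $A$. We fix
an $R\in\mathcal R$ whose interval contains none of the numbers $L_A$.

Now let $V_K(z)=\log R$ and $A=\{j:|\lambda_j(z)|\le1/2\}$. For $j\in A$ we have
$\nabla\lambda_j\cdot(x_*-\re z)=1-\re\lambda_j(z)\ge1/2$. Thus
$L_A\le1+R\le2R$, and so $L_A\le\eta R$. We fix $e\in\R^d$ with
\[
  |e|\le\eta R,\qquad\nabla\lambda_j\cdot e\ge\tfrac12\quad\forall j\in A.
\]
Next we choose $\mu,\sigma,\epsilon\in(0,1/2)$, in this order, such that
\begin{equation}\label{eq:parameters}
  \mu^{1/R}(R+C_2)\le\frac{c_0\rho}{2},\qquad
  \frac{N\log\big(4R(1+3/\rho)\big)}{\log(1/(2\sigma))}\le\mu,\qquad
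  \epsilon(R+1)<\rho\sigma,
\end{equation}
and we put $\theta=\eta\epsilon$. These numbers depend only on $d,\rho,N$ and
$R$. We let $\theta_0$ be the least value of $\theta$ for $R\in\mathcal R$.

We claim that
\begin{equation}\label{eq:lift}
  x\in\overline E,\quad|\lambda_j(x)|\ge\sigma\ \ \forall j\notin A,\quad
  0\le t\le\epsilon\qquad\Longrightarrow\qquad
  \overline B(x+te,\rho t/4)\subset\overline E.
\end{equation}
Indeed, the open ball $B(x,\rho\sigma)$ meets no face $s_j$ with $j\notin A$.
Let $|e'-e|\le\rho/4$. Then $t|e'|<\rho\sigma$, and
$\nabla\lambda_j\cdot e'\ge1/4$ for $j\in A$. For almost every interior point
$x'$ of $E$, the segment from $x'$ to $x'+te'$ avoids the relative boundaries of
the faces. If $x'$ is close to $x$, this segment can only cross faces with
$j\in A$, and only inwards. So it stays in $E$. Letting $x'\to x$
proves~\eqref{eq:lift}.

\emph{Step 3: a disc that rarely approaches the other faces.}
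Let $0<\tau\le\min(\rho\sigma,c_0\rho\theta/2)$, and let $X$ be the open
$\tau$-neighbourhood of $K$ in $\C^{d-1}$. It is connected, and $V_X\le V_K$.
By~(A) there is a disc $F_0$ with $F_0(0)=z$ and $F_0(\mathbb T)\subset X$ whose
Blaschke product satisfies $|\Theta(0)|\ge e^{-\tau}/R$. The maximum principle
for $\Theta F_0$ gives $|\Theta(0)z|\le2$. With~\eqref{eq:level},
\begin{equation}\label{eq:theta}
  e^{-\tau}/R\le|\Theta(0)|\le2C_1/R.
\end{equation}
For $j\notin A$, the holomorphic function $\Theta\cdot(\lambda_j\circ F_0)$ is
bounded by $1+3/\rho$, and its modulus at the origin is at least $1/(4R)$. The
logarithm of its modulus is subharmonic. By the mean value inequality and the
second condition in~\eqref{eq:parameters}, the set
\[
  Z=\big\{\zeta\in\mathbb T\,:\,|\lambda_j(F_0(\zeta))|<2\sigma
  \text{ for some }j\notin A\big\}
\]
has normalized length at most $\mu$.

Let $H$ be the holomorphic function in $\mathbb D$ whose real part is the
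Poisson integral of $\mu^{-1}\mathbf 1_Z$, with $H(0)$ real. Then $\re H\ge0$
and $H(0)\le1$. The function $\varphi=(1+H)^{-1/R}$ therefore satisfies
\begin{equation}\label{eq:phi}
  |\varphi|\le1,\qquad|\arg\varphi|\le\frac{\pi}{2R},\qquad
  \varphi(0)\ge\tfrac12,\qquad|\varphi|\le\mu^{1/R}\ \text{ a.e.\ on }Z.
\end{equation}

\emph{Step 4: pushing the disc into $\widehat E$.}
Given $z'$ with $|z'-z|\le\theta$, define
\[
  \xi=-e+\frac{z'-z+\theta(z-x_*)}{(1-\theta)\,\epsilon\,\varphi(0)},\qquad
  F=F_0+\epsilon\varphi\Big(e+\frac{\Theta(0)}{\Theta}\,\xi\Big),\qquad
  G=(1-\theta)F+\theta x_*.
\]
Then $G(0)=z'$, and $\Theta G$ is bounded and holomorphic in $\mathbb D$. Since
$|z|\le R$, we have $|\xi|\le9\eta R$, and~\eqref{eq:theta} gives
$|\Theta(0)\xi|\le18C_1\eta$.

Take $\zeta\in\mathbb T$ outside a null set. Put $t=\epsilon|\varphi(\zeta)|$,
and choose $x\in K$ with $|F_0(\zeta)-x|\le\tau$. By~\eqref{eq:phi},
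$|\epsilon\varphi(\zeta)e-te|\le2\eta t$. Hence
\[
  |F(\zeta)-(x+te)|\le\tau+C_2\eta t=\tau+c_0\rho t/4.
\]
If $\zeta\notin Z$, then $|\lambda_j(x)|\ge2\sigma-\tau/\rho\ge\sigma$ for all
$j\notin A$. So~\eqref{eq:lift} applies and
$\dist(F(\zeta),\widehat E)\le\tau$. If $\zeta\in Z$, then
$t\le\epsilon\mu^{1/R}$, and by~\eqref{eq:parameters}
\[
  |F(\zeta)-x|\le\tau+\theta\mu^{1/R}(R+C_2)\le c_0\rho\theta .
\]
In both cases~\eqref{eq:shrink} shows that $G(\zeta)\in\widehat E$.

The function $\Theta^m\cdot(q\circ G)$ is a polynomial in $\Theta$ and
$\Theta G$. It is thus bounded and holomorphic, and its boundary values are at
most $C_0$ in modulus. Therefore
$|q(z')|\le C_0|\Theta(0)|^{-m}\le C_0e^{m\tau}R^m$. Now let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $\delta=\theta_0/(2\max\mathcal R)$. In the coordinates above, the radial
functions of the faces take values in $[\rho^2,1]$ and are uniformly Lipschitz.
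By the Arzel\`a--Ascoli theorem there is a finite family of star-shaped polygons
(intervals if $d=2$), depending only on $d,\rho,N$, such that every face
satisfies
\[
  K:=(1+\delta)^{-1}S\subset s\subset S
\]
for some member $S$ of the family. Apply Lemma~\ref{lem:growth} to this set
$K$, and let $R$ be the radius it provides. Since
$V_S(z)=V_K(z/(1+\delta))$, each point of $\{V_S=\log R\}$ lies within
$\delta R\le\theta_0/2$ of $\{V_K=\log R\}$.

The function $V_S$ is continuous and tends to infinity. So there is $R'>R$,
depending only on $S$, $R$ and $\theta_0$, such that each point of
$\{V_S=\log R'\}$ lies within $\theta_0/2$ of $\{V_S=\log R\}$. Let $q\in\PP_m$
be biharmonic with $\|q\|_{\infty,E}\le1$. By the lemma, $|q|\le C_0R^m$ on the
boundary of $D=\{V_S<\log R'\}$, and hence in $D$. With $R''=(R+R')/2$,
result~(B) yields
\[
  \min_{q'\in\PP_{k-1}(s)}\|q-q'\|_{\infty,s}\le CR^m(R'')^{-k}.
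\]
Only finitely many pairs $(S,R)$ occur. It remains to choose $\gamma_0>1$ with
$R^{\gamma_0}<R''$ for all of them.
\end{proof}

\begin{remark}\label{rem:count}
If $m$ is admissible on $E$, then $\Pd$ is injective on $\HH_m$, and its range
consists of data with zero total flux. The dimension of $\HH_m$ is $4m+1$ for
$d=2$ and $3(m+1)^2-1$ for $d=3$. So, if $E$ has $n$ faces,
\[
  2m+1\le nk\quad(d=2),\qquad 2(m+1)^2\le nk(k+1)\quad(d=3).
\]
Thus $m$ can grow at most linearly with $k$. No degree $m>k$ is admissible on
triangles or tetrahedra for $k\le2$, or on quadrilaterals for $k=1$. In these
cases the face moments of $E$ do not even determine a flow in $\HH_{k+1}$.
\end{remark}

\section{Error analysis}
\label{sec:error}

Until Theorem~\ref{thm:main} we assume that $\kappa_E(k,m)\ge\kappa>0$ for all
$E\in\Th$. Constants may depend on $d,\rho,N,k,m,\kappa$ and $\beta(\Omega)$.

\subsection{Existence and uniqueness of the virtual element solution}

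\begin{lem}[Inf-sup]\label{lem:infsup}
For all $q_h\in\Phi_h^0$,
\[
  \|q_h\|_0\le C\sup_{0\ne\Bv_h\in\VV^k_{h,0}}\frac{b(\Bv_h,q_h)}{\tn{\Bv_h}},
\]
and problem~\eqref{eq:vem} has a unique solution.
\end{lem}

\begin{proof}
We have $b(\Bv,q_h)=-\sum_Eq_h|_E\int_{\partial E}\Pd\Bv\cdot\Bn$. For
$\Bv\in[H^1_0(\Omega)]^d$ it follows that $b(\Bv^I,q_h)=b(\Bv,q_h)$, while
$\tn{\Bv^I}=\tn{\Bv}\le C|\Bv|_1$ by~\eqref{eq:tn}. The continuous inf-sup
condition gives the inequality. By Lemma~\ref{lem:stab}, $a_h$ is coercive on
$\VV^k_{h,0}$. Unique solvability follows from the theory of saddle point
problems~\cite{BBF}, which does not require $a_h$ to be symmetric.
\end{proof}

\subsection{Estimate of the consistency error}

For any pair $(\Bu,p)\in[H^2(E)]^d\times H^1(E)$, let
\[
  \mathcal N_E(\Bu,p)=|\Bu|_{1,E}+h_E|\Bu|_{2,E}+\|p\|_{0,E}+h_E|p|_{1,E}.
\]
With $\Bf=-\Delta\Bu+\nabla p$, define
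\[
  \mathcal E_E(\Bu,p;\Bv)=a_h^E(\Bu,\Bv)-(\Pi^E_0p,\Div\Bv)_E
  -\langle\Bf_h,\Bv\rangle_E-(\Bt(\Bu,p),\Pd\Bv)_{\partial E}.
\]
Let $(\widehat\Bu,\widehat p)$ be the pair obtained from~\eqref{eq:output} when
$\Bu_h$ and $p_h$ are replaced by $\Bu$ and $\Pi^E_0p$. Both $\mathcal E_E$ and
$(\widehat\Bu,\widehat p)$ are linear in $(\Bu,p)$.

\begin{lem}[Local consistency]\label{lem:consistency}
Let $1\le r\le m$ be an integer, let
$(\Bu,p)\in[H^{r+1}(E)]^d\times H^r(E)$ with $\Div\Bu=0$, and put
$\eta_E=h_E^r(|\Bu|_{r+1,E}+|p|_{r,E})$. Then
\[
  |\mathcal E_E(\Bu,p;\Bv)|\le C\eta_E\tn{\Bv}_E,\qquad
  |\Bu-\widehat\Bu|_{1,E}+\|p-\widehat p\|_{0,E}\le C\eta_E.
\]
\end{lem}

\begin{proof}
For an arbitrary pair $(\Bu,p)$, the divergence theorem
and~\eqref{eq:particular} give
\[
  \int_{\partial E}\Bt(\Bw_f,\pi_f)=-\int_E\Bf=\int_{\partial E}\Bt(\Bu,p).
\]
Hence $\mathcal E_E$ vanishes for constant $\Bv$, and we may replace $\Bv$ by
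$\Bv-\overline\Bv$. Lemma~\ref{lem:stab}, the bounds~\eqref{eq:tn}
and~\eqref{eq:wf}, and the trace inequality then give
\begin{equation}\label{eq:bounded}
  |\mathcal E_E(\Bu,p;\Bv)|\le C\mathcal N_E(\Bu,p)\tn{\Bv}_E,\qquad
  |\Bu-\widehat\Bu|_{1,E}+\|p-\widehat p\|_{0,E}\le C\mathcal N_E(\Bu,p).
\end{equation}

Suppose now that $(\Bu,p)\in[\PP_m]^d\times\PP_{m-1}$ and $\Div\Bu=0$. Then
$\Pi^E_{m'-2}\Bf=\Bf$, and $\Bw=\Bu-\Bw_f$ belongs to $\HH_m$ with
$\pi_\Bw=p-\Pi^E_0p-\pi_f$. (For $m=1$ we have $\Bf=0$ and $\Bw_f=0$.) By
\eqref{eq:load} and Lemma~\ref{lem:stab}$(i)$,
\[
  \mathcal E_E(\Bu,p;\Bv)=a_h^E(\Bw,\Bv)-(\Bt(\Bw),\Pd\Bv)_{\partial E}=0.
\]
Moreover $\Ps\Bw=\Bw$, so that $(\widehat\Bu,\widehat p)=(\Bu,p)$.

In the general case, subtract from $\Bu$ and $p$ their averaged Taylor
polynomials of degrees $r$ and $r-1$, taken over the ball of
Assumption~\ref{assum:mesh}. Averaged Taylor polynomials commute with
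derivatives~\cite[Ch.~4]{BS}, so the first one is divergence-free. The left-hand
sides of~\eqref{eq:bounded} are therefore unchanged, and the Bramble--Hilbert
lemma bounds $\mathcal N_E$ of the remainders by $C\eta_E$.
\end{proof}

\subsection{Error estimates for the velocity and the pressure}

\begin{thm}[Error bound for an admissible degree]\label{thm:error}
Let Assumption~\ref{assum:mesh} hold, and let $\kappa_E(k,m)\ge\kappa>0$ for all
$E\in\Th$. Suppose that the solution of~\eqref{eq:stokes} belongs to
$[H^{r+1}(\Omega)]^d\times H^r(\Omega)$ for an integer $1\le r\le m$. Let $p^I$
be the piecewise constant $L^2$ projection of $p$. Then
\[
  \tn{\Bu^I-\Bu_h}+\|p^I-p_h\|_0+|\Bu-\Bu_h^*|_{1,h}+\|p-p^*_h\|_0
  \le C\Big(\sum_E\eta_E^2\Big)^{1/2}.
\]
\end{thm}

\begin{proof}
Put $\Be_h=\Bu^I-\Bu_h\in\VV^k_{h,0}$, and let $\Bv_h\in\VV^k_{h,0}$. The exact
traction has opposite values on the two sides of an interior face. The moments
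$\Pd\Bv_h$ are single-valued and vanish on $\Gamma$. Hence
$\sum_E(\Bt(\Bu,p),\Pd\Bv_h)_{\partial E}=0$. Since $a_h$ depends only on face
moments, \eqref{eq:vem} gives
\[
  a_h(\Be_h,\Bv_h)+b(\Bv_h,p^I-p_h)=\sum_E\mathcal E_E(\Bu,p;\Bv_h).
\]
Furthermore, $b(\Be_h,q_h)=b(\Bu,q_h)=0$ for all $q_h\in\Phi_h^0$. Taking
$\Bv_h=\Be_h$ and using Lemmas~\ref{lem:stab} and~\ref{lem:consistency}, we
obtain the bound for $\tn{\Be_h}$. Lemma~\ref{lem:infsup} then gives the bound
for $\|p^I-p_h\|_0$. Finally, on each element,
\[
  \widehat\Bu-\Bu^*_h=\Ps\Be_h,\qquad
  \widehat p-p_h^*=p^I-p_h+\pi_{\Ps\Be_h}.
\]
The last two terms of the assertion are thus controlled by
Lemma~\ref{lem:stab}$(ii)$ and Lemma~\ref{lem:consistency}.
\end{proof}

\begin{thm}[Convergence of order $\lfloor\gamma k\rfloor$]\label{thm:main}
Let $d\in\{2,3\}$, and let Assumption~\ref{assum:mesh} hold. There is
$\gamma>1$, depending only on $d$, $\rho$ and $N$, such that for every $k\ge1$
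the method~\eqref{eq:vem} with $m=\lfloor\gamma k\rfloor$ has a unique solution.
If $\Bu\in[H^{r+1}(\Omega)]^d$ and $p\in H^r(\Omega)$ for an integer
$1\le r\le\lfloor\gamma k\rfloor$, then
\[
  |\Bu-\Bu_h^*|_{1,h}+\|p-p_h^*\|_0\le Ch^r\big(|\Bu|_{r+1}+|p|_r\big),
\]
where $C$ depends only on $d,\rho,N,k$ and $\beta(\Omega)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:reduction} and Theorem~\ref{thm:trace}, there is
$k_0=k_0(d,\rho,N)$ such that $\kappa_E(k,m)\ge1/2$ whenever $k\ge k_0$ and
$m\le\gamma_0k$. Let $\gamma=\min(\gamma_0,1+1/k_0)$. For $k<k_0$ we have
$\lfloor\gamma k\rfloor=k$, and $\kappa_E(k,k)=1$. So Lemma~\ref{lem:infsup} and
Theorem~\ref{thm:error} apply with $\kappa=1/2$ for every $k$.
\end{proof}

\begin{remark}\label{rem:variable}
All arguments involving $m$ are local. Each element may therefore use its own
degree $m_E$, provided that $\kappa_E(k,m_E)\ge\kappa$. Theorem~\ref{thm:error}
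then holds with an exponent $r_E\le m_E$ in the definition of $\eta_E$.
\end{remark}

\section{Implementation details}
\label{sec:implementation}

Let $\{\Bw_\alpha\}$ be a basis of the fields in $\HH_m$ with zero mean on
$\partial E$, and let $\{\boldsymbol\phi_i\}$ be the basis of $[V_h^k(E)]^d$ that
is dual to the face moments. Let the columns of the matrix $\mathsf D$ contain
the moments of the $\Bw_\alpha$, and let
$\mathsf B_{\alpha i}=\ell^E(\Bw_\alpha,\boldsymbol\phi_i)$. Both matrices
consist of integrals of polynomials over faces. With
$\mathsf G=\mathsf B\mathsf D$, the non-constant part of $\Ps$ is represented by
$\mathsf G^{-1}\mathsf B$, and the first term of~\eqref{eq:ah} by
$\mathsf B^T\mathsf G^{-1}\mathsf B$. The number $\kappa_E(k,m)$ is the smallest
eigenvalue of $(\mathsf G+\mathsf G^T)/2$ relative to the matrix
$\big((\nabla\Bw_\alpha,\nabla\Bw_\beta)_E\big)$. The degree $m_E$ can thus be
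selected during assembly, with no knowledge of the constant $\gamma$.

\section{The size of the gain in two dimensions}
\label{sec:planar}

We now identify $\R^2$ with $\C$, both for points and for vectors.

\subsection{The sharp threshold}

Let $E$ be a polygon that is star-shaped with respect to a disc. Let $\Phi$ map
the exterior of $E$ conformally onto $\{|\zeta|>1\}$, with
$\Phi(\infty)=\infty$. For an edge $s$ with endpoints $a_s$ and $b_s$, we use
the weight $w_s(x)=\sqrt{|x-a_s|\,|x-b_s|}$, and we define
\begin{equation}\label{eq:gammastar}
  \gamma^*(E)=\Big(\max_{s\subset\partial E}\ \sup_{x\in s}\
  |\Phi'(x)|\,w_s(x)\Big)^{-1}.
\end{equation}

\begin{thm}[Sharp threshold]\label{thm:sharp}
We have $\gamma^*(E)>1$. Let $\gamma\ge1$ and $m=\lfloor\gamma k\rfloor$. With
constants $c,C>0$ that depend only on $E$ and $\gamma$, the following holds.
\begin{enumerate}
\item[$(i)$] If $\gamma<\gamma^*(E)$, then $\kappa_E(k,m)\ge1-Ce^{-ck}$.
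\item[$(ii)$] If $\gamma>\gamma^*(E)$, then for all large $k$ there is a
  non-constant $\Bw\in\HH_m$ with
  $\|\Pd\Bw\|_{0,\partial E}\le Ce^{-ck}|\Bw|_{1,E}$. In particular,
  $\kappa_E(k,m)\le Ce^{-ck}$.
\item[$(iii)$] For the regular polygon with $n$ edges,
  \[
    \gamma^*=\frac{\Gamma(1/n)}{\sqrt\pi\;\Gamma(1/2+1/n)},
  \]
  where $\Gamma$ is the Gamma function. For $n=3,4,6$ this is
  $1.338\ldots$, $1.669\ldots$ and $2.319\ldots$
\end{enumerate}
\end{thm}

Part $(ii)$ does not depend on our choice of bilinear form. It shows that any
procedure that recovers $\HH_m$ from the edge moments of $E$ amplifies
perturbations of these moments by a factor of at least $C^{-1}e^{ck}$.

\begin{proof}
Let $g=\log|\Phi|$ outside $E$ and $g=0$ on $\overline E$. Let $g_s$ be the
Green function of the complement of the segment $s$, with pole at infinity. At
interior points of $s$, the outward normal derivative of $g$ is $|\Phi'|$, and
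the derivative of $g_s$ along either normal is $1/w_s$. By the maximum
principle, $g_s-g>0$ outside $\overline E$. Hopf's lemma gives $|\Phi'|w_s<1$ in
the interior of $s$.

At an endpoint of $s$, let $\omega<2\pi$ be the exterior angle of $E$. Use polar
coordinates $(r,\vartheta)$ in which $s$ is $\vartheta=0$ and the exterior is
$0<\vartheta<\omega$. In this sector, for small $r$,
\[
  |\Phi'|\le Cr^{\pi/\omega-1},\qquad g\le Cr^{\pi/\omega}\vartheta,\qquad
  g_s\ge c\,r^{1/2}\vartheta.
\]
Since $\pi/\omega>1/2$, both $|\Phi'|w_s$ and $g/g_s$ tend to zero at the
endpoints. So the supremum in~\eqref{eq:gammastar} is attained in the interior
of an edge, $\gamma^*>1$, and
\begin{equation}\label{eq:limsup}
  \limsup_{\dist(z,s)\to0,\ z\notin s}\ \frac{g(z)}{g_s(z)}\le\frac1{\gamma^*}.
\end{equation}

$(i)$ Take $\gamma'\in(\gamma,\gamma^*)$. By~\eqref{eq:limsup}, there is $t>0$
such that $g\le t/\gamma'$ on each ellipse $\{g_s=t\}$. Let $P$ be a polynomial
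of degree at most $m$ in $z$. The Bernstein--Walsh inequality
$|P|\le e^{mg}\|P\|_{\infty,E}$ bounds $P$ on these ellipses. By Bernstein's
approximation theorem~\cite[Thm.~8.2]{Trefethen}, for $k\ge2$ the restriction
$P|_s$ is within
\[
  Ce^{mt/\gamma'-kt}\|P\|_{\infty,E}\le Ce^{-ck}\|P\|_{\infty,E}
\]
of a polynomial of degree $k-2$.

Place the origin in $E$. A real biharmonic $q\in\PP_m$ can be written as
$q=\re(\bar zP_1+P_2)$, with polynomials $P_1,P_2$ in $z$ of degree at most $m$
and $P_1(0)=\im P_1'(0)=\im P_2(0)=0$. We have $4\re P_1'=\Delta q$. The
Cauchy--Riemann equations and~\eqref{eq:markov} therefore give
$\|P_1\|_{\infty,E}+\|P_2\|_{\infty,E}\le Cm^8\|q\|_{\infty,E}$. On $s$, the
function $\bar z$ is affine in the arc length. Hence
$\varepsilon_E(k,m)\le Cm^8e^{-ck}$, and Lemma~\ref{lem:reduction} applies.

$(ii)$ Let the supremum in~\eqref{eq:gammastar} be attained at $x_0\in s$, and
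rotate $\Phi$ so that $\Phi(x_0)=1$. By reflection, $\Phi$ extends univalently
across $s$ near $x_0$, with $|\Phi|<1$ inside $E$. Take
$\gamma'\in(\gamma^*,\gamma)$. The function $\gamma'\log|\Phi|+g_s$ vanishes on
$s$ and has a negative inward derivative at $x_0$. So there is a small open disc
$D$ centred at $x_0$ such that
\begin{equation}\label{eq:inside}
  \gamma'\log|\Phi|+g_s\le0\qquad\text{on }\overline D\cap\overline E.
\end{equation}
Let $l=\lceil\gamma'k\rceil$ and $j=m-l$, so that $j\ge ck$ for large $k$. Put
\[
  W=\Phi^l\Big(\frac{1+\Phi}{2}\Big)^j,\qquad E'=E\setminus\overline D .
\]
On $\partial E'$ we have $|\Phi|\le1$ and $\Phi\ne1$. Thus $|1+\Phi|/2\le\lambda$
there, for some $\lambda<1$, and $|W|\le\lambda^j$.

The function $W$ is holomorphic outside $\overline{E'}$ and has a pole of order
$m$ at infinity. Let $P$ be its polynomial part. In $E'$, $P$ is the Cauchy
integral of $W$ over $\partial E'$, so
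$|P(z)|\le C\lambda^j(1+|\log\dist(z,\partial E')|)$. Hence
$\|P\|_{0,E'}\le C\lambda^j$. Nikolskii's inequality on the Lipschitz domain
$E'$ gives $\|P\|_{\infty,E'}\le Cm^2\lambda^j$. As $W-P$ vanishes at infinity,
the maximum principle shows that $|W-P|\le Cm^2\lambda^j$ outside $E'$.

It follows that $P$ is exponentially small on $\partial E\setminus D$, while
$P(x_0)\to1$. By~\eqref{eq:markov}, $|P|_{1,E}\ge cm^{-2}$. Now let $Q$ be a
polynomial in $z$ of degree at most $k-1$ with $\|Q\|_{\infty,s}\le1$, so that
$|Q|\le e^{kg_s}$. In the integral $\int_{s\cap D}W\,Q\,dz$ we deform the path
to the semicircle $\partial D\cap E$. There $|WQ|\le\lambda^j$,
by~\eqref{eq:inside}. We conclude that $|\int_sP\,Q\,dz|\le Cm^2\lambda^j$, and
hence that $\|\Pd P\|_{0,\partial E}\le Cm^3\lambda^j$.

The field $\Bw=\overline P$ is harmonic and divergence-free. So it belongs to
$\HH_m$ and has the required property. The bound for $\kappa_E$ follows
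from~\eqref{eq:ell} and the first inequality in~\eqref{eq:traction}.

$(iii)$ Let $\nu=2/n$. By the Schwarz--Christoffel formula,
$(\Phi^{-1})'(\zeta)$ is a constant multiple of $(1+\zeta^{-n})^\nu$. After
scaling, the point $\zeta=e^{i\nu t}$, $0\le t\le\pi/2$, is mapped to the point
at distance $x(t)=\int_0^t\cos^\nu$ from the midpoint of an edge. The edge has
half-length $L=x(\pi/2)$. Thus
\[
  |\Phi'|\,w_s=\nu L\,\frac{\sqrt{1-x^2/L^2}}{\cos^\nu t}.
\]
The function $Y=x^2/L^2+\cos^{2\nu}t$ equals $1$ at $t=0$ and at $t=\pi/2$. Its
derivative is $Y'=2\cos^\nu t\,(x/L^2-\nu y)$, where $y=\cos^{\nu-1}t\,\sin t$.
The ratio $y'/x'=1+(1-\nu)\tan^2t$ is increasing, and hence so is $y/x$. So $Y'$
changes sign only from positive to negative, and $Y\ge1$. The supremum of
$|\Phi'|w_s$ is therefore
$\nu L=\sqrt\pi\,\Gamma(1/2+1/n)/\Gamma(1/n)$, attained at $t=0$.
\end{proof}

For example, on meshes of squares, Theorems~\ref{thm:error}
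and~\ref{thm:sharp} give convergence of order $\lfloor5k/3\rfloor$ for all
sufficiently large $k$.

\subsection{A gain of one order at low degrees}

\begin{thm}[Hexagons and squares]\label{thm:low}
The degree $m=k+1$ is admissible on regular hexagons for every $k\ge1$. On
squares it is admissible if and only if $k\ge2$.
\end{thm}

\begin{proof}
The square with $k=1$ is excluded by Remark~\ref{rem:count}. In the other cases
we show that $\delta^E(\Bw,\Bw)<|\Bw|_{1,E}^2$ for non-constant $\Bw\in\HH_m$.
Let $E$ be the regular polygon with $n\in\{4,6\}$ unit edges, centre $0$ and
inradius $\varrho$, with one edge on the line $x=\varrho$. We use Goursat's
representation
\[
  \Bw=\phi-z\overline{\phi'}+\overline\psi,\qquad
  \pi_\Bw=-4\re\phi'+\text{const},
\]
where $\phi$ and $\psi$ are polynomials in $z$ of degree at most $m$. Let $a$
and $b$ be their coefficients of $z^m$.

\emph{The defect.} Let $\Bw_j$ be the homogeneous part of $\Bw$ of degree $j$.
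Only $\Bw_m$ contributes to $(I-\Pd)\Bt(\Bw)$, and only $\Bw_m$ and $\Bw_k$
contribute to $(I-\Pd)\Bw$. Central symmetry gives $\delta^E(\Bw_m,\Bw_k)=0$.
So $\delta^E(\Bw,\Bw)=\delta^E(\Bw_m,\Bw_m)$.

On the edge $x=\varrho$, $|y|\le1/2$, the field $(I-\Pd)\Bt(\Bw_m)$ is a
multiple of the monic Legendre polynomial of degree $k$. This polynomial is
orthogonal to $y^{k+1}$, and its squared norm is
$c_k=(2k+1)^{-1}\binom{2k}{k}^{-2}$. Put
\[
  A=i^ka=A_1+iA_2,\qquad B=i^kb=B_1+iB_2,\qquad X=A+(k-1)\bar A+\bar B .
\]
The coefficient of $xy^k$ in $\Bw_m=az^m-m\bar az\bar z^k+\bar b\bar z^m$ is
$mX$. On the edge, the coefficients of $y^k$ in $\Bw_m$ and in $\Bt(\Bw_m)$ are
therefore $\varrho mX$ and $m(X+4A_1)$. This edge contributes
$c_k\varrho m^2Q(A,B)$ to the defect, where
\[
  Q(A,B)=(kA_1+B_1)\big((k+4)A_1+B_1\big)+\big((k-2)A_2+B_2\big)^2 .
\]
For the edge with normal $e^{i\vartheta}$, the pair $(A,B)$ is replaced by
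$(e^{ik\vartheta}A,e^{i(k+2)\vartheta}B)$. If $\overline Q$ is the mean of $Q$
over the edges, then
\begin{equation}\label{eq:lowdefect}
  \delta^E(\Bw,\Bw)=n\,c_k\,\varrho\,m^2\,\overline Q .
\end{equation}
In particular, the defect vanishes if $a=b=0$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:Q}
  \overline Q\le\Lambda\,(3|a|^2+|b|^2),\qquad\Lambda=1+(k+2)^2/3 .
\end{equation}

\emph{The energy.} We have
$|\nabla\Bw|^2=2|\partial\Bw|^2+2|\bar\partial\Bw|^2$, where
$\partial\Bw=\phi'-\overline{\phi'}$ and
$\bar\partial\Bw=\overline{\psi'}-z\overline{\phi''}$. We integrate over the
inscribed disc and keep only some of the angular Fourier modes.
\begin{itemize}
\item The modes $\pm k$ of $\partial\Bw$ contribute $4\pi m\varrho^{2m}|a|^2$.
\item The mode $-k$ of $\bar\partial\Bw$ contributes $2\pi m\varrho^{2m}|b|^2$.
\item The mode $2-k$ of $\bar\partial\Bw$ is
  $-mk\,\bar a\,\bar z^{k-2}|z|^2+c\,\bar z^{k-2}$, with $c=0$ if $k=1$. It
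  contributes at least $2\pi m\varrho^{2m}|a|^2$, because
  $\min_c\int_0^1t^{k-2}(t-c)^2\,dt=k^{-2}(k+1)^{-1}$.
\end{itemize}
Thus $|\Bw|_{1,E}^2\ge2\pi m\varrho^{2m}(3|a|^2+|b|^2)$, and
\begin{equation}\label{eq:ratio}
  \frac{\delta^E(\Bw,\Bw)}{|\Bw|_{1,E}^2}
  \le\frac{n\,(k+1)\,c_k\,\Lambda}{2\pi\varrho^{2k+1}} .
\end{equation}
When $k$ increases by one, the right-hand side is multiplied by at most
$\frac19\cdot\frac{16}{9}\,\varrho^{-2}<1$. For the hexagon and $k=1$ it equals
$16/(3\sqrt3\,\pi)<1$. For the square and $k=4$ it is less than $1/2$. Two cases
remain.

For the square and $k=3$, we find
$\overline Q=11|a|^2+|b|^2+4(A_1B_1-A_2B_2)$. So~\eqref{eq:Q} holds with
$\Lambda=5$, and the right-hand side of~\eqref{eq:ratio} is less than $0.6$.

For the square and $k=2$, we find $\overline Q=12(\re a)^2+|b|^2$, and
\eqref{eq:lowdefect} gives
$\delta^E(\Bw,\Bw)=\frac65(\re a)^2+\frac1{10}|b|^2$. On the square, the term of
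$\partial\Bw$ in $xy$ is orthogonal to the other terms, and so is the term of
$\bar\partial\Bw$ in $\bar z^2$. Since $\int_Ex^2y^2=1/144$ and
$\int_E|z|^4=7/180$, we obtain $|\Bw|_{1,E}^2\ge2(\re a)^2+\frac7{10}|b|^2$.
The ratio is at most $3/5$.
\end{proof}

The number $\kappa_E(k,m)$ depends continuously on the vertices of $E$. So, for
each $k$, Theorem~\ref{thm:low} extends to slightly distorted cells. By
Lemma~\ref{lem:consistency}, one velocity vector per edge already gives second
order consistency on nearly regular hexagons. Cells of other shapes, such as
those along the boundary, keep their own degree as in
Remark~\ref{rem:variable}.

\section{Conclusions}
\label{sec:conclusions}

The order $k$ in the error estimate of~\cite{CGM} is not a limit set by the face
unknowns. On the same meshes, and with the same condensed sparsity pattern, a
coercive element-wise method converges with order $\lfloor\gamma k\rfloor$ for
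some $\gamma>1$, in both two and three dimensions. For polygons, the threshold
for coercivity uniform in $k$ is the conformal quantity~\eqref{eq:gammastar}.

Several questions remain open. We have not identified the sharp threshold in
three dimensions. We do not know whether a symmetric element-wise form can give
the same gain on general meshes. The constants in the error estimates depend
on $k$, and we have not studied this dependence. Finally,
Theorem~\ref{thm:sharp} does not exclude orders between $\gamma^*k$ and the
bound of Remark~\ref{rem:count}, if constants that grow exponentially with $k$
are accepted.

\end{document}
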